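\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\MW}{\omega^{\mathrm{MW}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the prequantum structure on implicit representations of codimension-2 submanifolds}
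\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern and Ishida constructed a prequantum bundle for the Marsden--Weinstein form on the exact codimension-2 submanifolds of a closed manifold $M$. Its points are complex-valued functions, taken modulo deformations that fix the zero set and sweep out no volume, and its structure group is $\Sone\times H^1(M;\ZZ)$. We give a short, self-contained proof of their theorem, including the smooth structure and the local trivializations. The curvature comes from the argument principle. The bundle structure comes from the fact that two functions with the same oriented zero set are related by $\psi'=a\psi+b\bar\psi$ with $|b|<|a|$.
\end{abstract}

\tableofcontents

\section{Introduction}

Oriented codimension-2 submanifolds of a manifold $M$ with a volume form model the singular vortices of an ideal fluid. The space of these submanifolds carries the \emph{Marsden--Weinstein} (MW) symplectic form \cite{MW83}; see \cite{KMV26} for a recent survey. When $M$ is closed, its volume form has no primitive from which to build a symplectic potential. One looks instead for a connection that has the MW form as its curvature.

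\begin{definition}\label{def:prequantum}
Let $G=\Sone\times H$ with $H$ a discrete Abelian group. A \emph{generalized prequantum bundle} over a symplectic manifold $(B,\omega)$ is a principal $G$-bundle $\pi\colon P\to B$ with a connection form $\vartheta\in\Omega^1(P)$ such that $d\vartheta=\pi^*\omega$. Here a connection form is a $G$-invariant 1-form that takes the value $1$ on the generator of the circle action $c\mapsto e^{2\pi\ii c}$.
\end{definition}

Prequantum circle bundles for the MW form were built from local data by Brylinski \cite{Bry93} and by Haller and Vizman \cite{HV04}, and from differential characters by Diez, Janssens, Neeb and Vizman \cite{DJNV24}. Chern and Ishida \cite{CI25} found a concrete model, the \emph{volume bundle}, as a quotient of a space of complex-valued functions; see also the thesis \cite{Ish25}. The earlier existence theorems do not describe this quotient. More recently, Khesin and Modin \cite{KM26} used spaces of wave functions, with components labelled by $H^1(M;\ZZ)$, to prequantize coadjoint orbits of a semidirect product group. For the prequantization of the MW form they refer to \cite{CI25}.

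\subsection{Main Results}

Let $M$ be closed, connected and oriented, with a volume form $\mu$ of total volume $1$. Let $\cO$ be a connected component of the space of exact codimension-2 submanifolds, and let $\cF_\cO$ be the space of functions $\psi\colon M\to\CC$ that vanish transversally along an element of $\cO$. This space carries the 1-form
\[
\Theta_\psi(\dot\psi)=\frac1{2\pi}\int_M\Im\frac{\dot\psi}{\psi}\,\mu .
\]
The volume bundle $\cP$ is obtained by identifying two functions when they are joined by a path along which the zero set is fixed and $\Theta$ vanishes. We give a new proof of the main theorem of \cite{CI25}.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:circle}]
The form $\Theta$ descends to a form $\Theta_\cP$ on $\cP$, and $(\cP,\Theta_\cP)\to(\cO,\MW)$ is a generalized prequantum bundle with structure group $\Sone\times H^1(M;\ZZ)$. If $M$ is simply connected, it is a prequantum circle bundle.
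\end{theorem}

The proof in \cite{CI25} is organized around an action of a semidirect product of the diffeomorphism group and a gauge group. The curvature is computed on its fundamental vector fields, using a phase current and the coarea formula. The fibers are analyzed by constructing diffeomorphisms of the normal discs of the zero set. We replace all of this by three elementary observations.

\begin{enumerate}
\item The integral of $\Theta$ along a path $\psi_t$ is the average, over $x\in M$, of the number of turns that the plane curve $t\mapsto\psi_t(x)$ makes around $0$. The argument principle then gives the curvature (Theorem~\ref{thm:curvature}).
\item If the zero set is fixed, the same plane curves define a logarithm of $\psi_1/\psi_0$ off the zero set. A logarithm of a nowhere vanishing function extends across a submanifold of codimension 2. This shows that the structure group acts freely (Proposition~\ref{prop:free}).
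\item Two functions with the same oriented zero set satisfy $\psi'=a\psi+b\bar\psi$ with $|b|<|a|$. Scaling $b$ to $0$ gives transitivity on the fibers, and doing so with a parameter gives the bundle charts (Proposition~\ref{prop:transitive}).
\end{enumerate}

We use no result of \cite{CI25} and no existence theorem for prequantum bundles. The argument also supplies two points that are treated only briefly there. One is the smooth local triviality of $\cP$. The other is the freeness of the circle action, for which the nonvanishing of its generator gives only finite stabilizers.

The definitions of $\Theta$, of $\cP$ and of the group action are due to Chern and Ishida, as is the device of making a path horizontal by constant phase shifts. The first observation is a geometric form of the principle that the Berry phase of a vortex counts the particles its path encloses, as in Haldane and Wu \cite{HW85}. We combine it with the description of the MW form as a fiber integral of $\mu$, as in \cite{DJNV24}. The local form of the third observation is Hadamard's lemma, used in this way in the theory of contact equivalence \cite{Mat68}.

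\section{Preliminary}

Throughout, $M$ is a closed, connected, oriented manifold of dimension $m\ge2$ with a positive volume form $\mu$. The forms $\MW$ and $\Theta$ of \cite{CI25} depend only on $\mu/\int_M\mu$, so we assume $\int_M\mu=1$. Connectedness is implicit in \cite{CI25} and cannot be dropped (Remark~\ref{rem:connected}).

Our infinite-dimensional manifolds are modelled on Fr\'echet spaces. A map between them is smooth if and only if it takes smooth curves to smooth curves, and a smooth curve in $C^\infty(M;\CC)$ is the same as a smooth function on $\RR\times M$ \cite{KM97}. Paths are piecewise smooth.

\subsection{Shape Space and the Marsden--Weinstein Form}

The closed oriented codimension-2 submanifolds of $M$ form a Fr\'echet manifold. A chart at $\gamma$ consists of the graphs of sections in a tubular neighborhood of $\gamma$, and tangent vectors at $\gamma$ are vector fields along $\gamma$ modulo tangential ones \cite[\S44]{KM97}. We fix a connected component $\cO$ whose elements are nonempty and \emph{exact}, meaning that each bounds a compact oriented embedded hypersurface. The MW form on $\cO$ is
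\[
\MW_\gamma(u,v)=\int_\gamma\iota_v\iota_u\mu .
\]

\subsection{The Structure Group}

We recall that, on any manifold $X$, the map $a\mapsto[da/(2\pi\ii a)]$ induces an isomorphism
\begin{equation}\label{eq:exp}
C^\infty(X;\CC^\times)\big/\exp C^\infty(X;\CC)\;\cong\;H^1(X;\ZZ).
\end{equation}
The group $H^1(M;\ZZ)$ is free of finite rank $\beta$. As in \cite{CI25}, choose $\tau_1,\dots,\tau_\beta\in C^\infty(M;\CC^\times)$ representing a basis, and put
\[
G=\{e^{2\pi\ii c}\,\tau_1^{n_1}\cdots\tau_\beta^{n_\beta}\mid c\in\RR/\ZZ,\ n_j\in\ZZ\}\;\cong\;\Sone\times H^1(M;\ZZ).
\]
We write $\kappa=dc$ for the invariant 1-form on $G$.

\section{Implicit Representations}

\subsection{The Implicit Shape Space}

\begin{definition}
Let $\cF\subset C^\infty(M;\CC)$ be the open set of functions that have $0$ as a regular value and have nonempty zero set. Along $\gamma=\psi^{-1}(0)$, write
\[
\mu=d\Re\psi\wedge d\Im\psi\wedge\nu_\psi .
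\]
This determines a nowhere vanishing top-degree form $\nu_\psi$ on $\gamma$. Let $\Pi\psi$ be $\gamma$ oriented by $\nu_\psi$, and put $\cF_\cO=\Pi^{-1}\cO$.
\end{definition}

\begin{lemma}\label{lem:sections}
The set $\cF_\cO$ is open, the map $\Pi\colon\cF_\cO\to\cO$ is smooth, and each $\gamma\in\cO$ has a neighborhood on which $\Pi$ has a smooth section.
\end{lemma}

\begin{proof}
We first represent $\gamma=\partial\Sigma$ by a Pontryagin--Thom construction. Extend $\Sigma$ slightly past its boundary. A tubular neighborhood $N$ of the extension carries a normal coordinate $\sigma$ and a function $\rho$ such that $\Sigma=\{\sigma=0,\ \rho\le0\}$ and $f=\rho+\ii\sigma$ vanishes transversally, exactly on $\gamma$. Choose the sign of $\sigma$ so that $f$ induces the given orientation of $\gamma$. Let $\chi\colon M\to[0,1]$ be smooth, supported in $N$ and equal to $1$ near $\Sigma$, and put $\psi=\chi f+1-\chi$. Near $\Sigma$ we have $\psi=f$. Off $\Sigma$, the values of $f$, and hence of $\psi$, lie in $\CC\setminus(-\infty,0]$, which is star-shaped about $1$. Thus $\Pi\psi=\gamma$.

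Given any $\psi$ with $\Pi\psi=\gamma$, the inverse function theorem provides a tubular neighborhood $\gamma\times\{|z|<2\epsilon\}$ in which $\psi(y,z)=z$. The graphs $z=w(y)$ with $|w|<\epsilon$ form a chart of $\cO$. By the implicit function theorem, the zero set of any function near $\psi$ is such a graph, and $w$ depends smoothly on the function. Finally, take a cutoff $0\le\chi_1(z)\le1$, compactly supported in $|z|<2\epsilon$ and equal to $1$ for $|z|\le\epsilon$. Then $w\mapsto\psi-\chi_1(z)w(y)$ is a smooth section.
\end{proof}

The vector $d\Pi_\psi(\xi)$ is represented by any field $u$ along $\gamma=\Pi\psi$ with $d\psi(u)=-\xi$. Therefore
\begin{equation}\label{eq:MW}
(\Pi^*\MW)_\psi(\xi,\eta)=\int_\gamma\Im(\bar\xi\eta)\,\nu_\psi .
\end{equation}

\subsection{Geometry of the Fibers}

The real-linear map $z\mapsto az+b\bar z$ has determinant $|a|^2-|b|^2$. So for $\psi\in\cF$ and smooth functions $a,b$ on $M$,
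\begin{equation}\label{eq:shear}
|b|<|a|\quad\Longrightarrow\quad a\psi+b\bar\psi\in\cF\ \text{ and }\ \Pi(a\psi+b\bar\psi)=\Pi\psi .
\end{equation}
The next lemma is the converse. We state it on an arbitrary manifold in order to allow parameters.

\begin{lemma}\label{lem:division}
Let $\psi,\psi'$ be smooth complex-valued functions on a manifold $X$. Suppose that both have $0$ as a regular value, that they have the same zero set, and that they induce the same orientation of its normal bundle. Then there are smooth functions $a,b\colon X\to\CC$ with
\[
\psi'=a\psi+b\bar\psi,\qquad |b|<|a| .
\]
\end{lemma}

\begin{proof}
Solutions exist locally. Where $\psi\ne0$, take $(a,b)=(\psi'/\psi,0)$. Near a zero, $\Re\psi$ and $\Im\psi$ are part of a coordinate system, so Hadamard's lemma gives smooth $a,b$ with $\psi'=a\psi+b\bar\psi$. At the zero we have $d\psi'=a\,d\psi+b\,d\bar\psi$. The orientations agree, so $|b|<|a|$ holds there, and hence nearby.

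We patch these solutions with a partition of unity. This preserves the equation, and we check that it preserves the inequality. At a zero, all local solutions have the same value $(a,b)$, determined by $d\psi'=a\,d\psi+b\,d\bar\psi$. At any other point, the equation $a\psi=\psi'-b\bar\psi$ gives
\[
(|a|^2-|b|^2)\,|\psi|^2=|\psi'|^2-2\Re\bigl(\overline{\psi'}\,b\,\bar\psi\bigr).
\]
The right side is affine in $b$, so convex combinations preserve its positivity.
\end{proof}

\section{Prequantum Potential}

\begin{definition}
For $\psi\in\cF_\cO$ and $\xi\in T_\psi\cF_\cO=C^\infty(M;\CC)$, put
\[
\Theta_\psi(\xi)=\frac1{2\pi}\int_M\Im\frac{\xi}{\psi}\,\mu .
\]
\end{definition}

\begin{lemma}\label{lem:turning}
This formula defines a smooth 1-form on $\cF_\cO$. For a path $\{\psi_t\}_{t\in[0,1]}$ in $\cF_\cO$, the function
\[
h(x)=\int_0^1\frac{\dot\psi_t(x)}{\psi_t(x)}\,dt
\]
is defined and smooth outside the compact null set $\bigcup_t\psi_t^{-1}(0)$, and
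\begin{equation}\label{eq:turning}
\psi_1=e^h\psi_0,\qquad \int_0^1\Theta(\dot\psi_t)\,dt=\frac1{2\pi}\int_M\Im h\;\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\psi_t,\xi_t)$ be a smooth curve. We claim that, near any $t_0$, the integral $\int_M|\xi_t/\psi_t|\,\mu$ is bounded and $\int_M(\xi_t/\psi_t)\,\mu$ is smooth in $t$. By a partition of unity we may assume that the $\xi_t$ are supported in a small neighborhood of one point. If $\psi_{t_0}$ is nonzero at that point, the claim is clear. Otherwise, complete $z=\psi_t$ to coordinates $(z,y)\in\CC\times\RR^{m-2}$ that depend smoothly on $t$. The integrand becomes $F(t,z,y)/z$, with $F$ smooth and supported in a fixed compact set of $(z,y)$. The claim follows because $1/z$ is locally integrable on $\CC$. Thus $\Theta$ is finite and smooth.

The set $\bigcup_t\psi_t^{-1}(0)$ is null, being a finite union of smooth images of compact $(m-1)$-manifolds. The first identity in \eqref{eq:turning} holds pointwise outside this set. The second is Fubini's theorem, which applies by the bound just proved.
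\end{proof}

\begin{theorem}\label{thm:curvature}
We have $d\Theta=\Pi^*\MW$.
\end{theorem}

\begin{proof}
Let $p\mapsto\psi_p$ be a smooth map from a closed disc $D\subset\RR^2$ to $\cF_\cO$. By Stokes' theorem on small discs, it suffices to prove $\int_{\partial D}\Theta=\int_D\Pi^*\MW$. The set
\[
Z=\{(p,x)\in D\times M\mid\psi_p(x)=0\}
\]
is a compact $m$-manifold with boundary, fibered over $D$ with fibers $\Pi\psi_p$. Orient it by $dp_1\wedge dp_2\wedge\nu_{\psi_p}$, and let $q\colon Z\to M$ be the projection. Let $J=\Im(\overline{\partial_1\psi_p}\,\partial_2\psi_p)$ be the Jacobian of $p\mapsto\psi_p(x)$. On $Z$ the differentials of $\psi_p(x)$ in $x$ and in $p$ sum to zero, so
\[
q^*\mu=J\,dp_1\wedge dp_2\wedge\nu_{\psi_p}.
\]

By Sard's theorem, almost every $x\in M$ is a regular value of $q$ lying outside $q(\partial Z)$. For such $x$, the zeros of $p\mapsto\psi_p(x)$ are nondegenerate and interior to $D$. By the argument principle, the winding number $W(x)$ of this map along $\partial D$ equals $\sum_{q^{-1}(x)}\sign J$. This is also the signed number of preimages of $x$ under $q$. Hence
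\[
\int_{\partial D}\Theta=\int_MW\mu=\int_Zq^*\mu=\int_D\Pi^*\MW .
\]
The three equalities are \eqref{eq:turning}, the change of variables formula, and \eqref{eq:MW}.
\end{proof}

\section{Prequantum Structure}

\subsection{The Volume Bundle}

\begin{definition}
Write $\psi_0\sim\psi_1$ if these functions are joined by a path $\psi_t$ in $\cF_\cO$ such that $\Pi\psi_t$ is constant and $\Theta(\dot\psi_t)=0$ for all $t$. The \emph{volume bundle} is $\cP=\cF_\cO/{\sim}$. We write $\pi_\cP\colon\cF_\cO\to\cP$ for the quotient map and $\Pi_\cP\colon\cP\to\cO$ for the map induced by $\Pi$.
\end{definition}

The group $G$ acts on $\cF_\cO$ by multiplication and preserves $\Pi$. For smooth curves $g_t$ in $G$ and $\psi_t$ in $\cF_\cO$, logarithmic differentiation and $\int_M\mu=1$ give
\begin{equation}\label{eq:gauge}
\Theta\bigl(\partial_t(g_t\psi_t)\bigr)=\Theta(\dot\psi_t)+\kappa(\dot g_t).
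\end{equation}
In particular $G$ preserves $\Theta$, so it acts on each fiber of $\Pi_\cP$.

\begin{proposition}\label{prop:free}
If $g\in G$ and $g\psi\sim\psi$, then $g=1$.
\end{proposition}

\begin{proof}
Let $\gamma=\Pi\psi$. Lemma~\ref{lem:turning}, applied to a path that realizes the equivalence, gives a smooth function $h$ on $M\setminus\gamma$ with $e^h=g$ and $\int_M\Im h\,\mu=0$. Since $\gamma$ has codimension 2, each of its points lies in a ball $B$ with $B\setminus\gamma$ connected. On $B\setminus\gamma$, the function $h$ differs by a constant from a smooth logarithm of $g|_B$. So $h$ extends smoothly to $M$. By \eqref{eq:exp}, $g$ has trivial class in $H^1(M;\ZZ)$, and is therefore a constant in $\Sone$. As $M$ is connected, $h$ is an imaginary constant. Its mean is zero, so $h=0$.
\end{proof}

\begin{proposition}\label{prop:transitive}
Let $\psi_r$ and $\psi'_r$, $r\in\RR$, be smooth curves in $\cF_\cO$ with $\Pi\psi_r=\Pi\psi'_r$. Then there is a smooth curve $g_r$ in $G$ such that
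\[
\psi'_r\sim g_r\psi_r,\qquad \Theta(\dot\psi'_r)=\Theta(\dot\psi_r)+\kappa(\dot g_r).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:division} on $X=\RR\times M$ gives $\psi'=a\psi+b\bar\psi$ with $|b|<|a|$. Since $X$ deformation retracts to $M$, \eqref{eq:exp} gives $a=\tau e^{k}$ with a fixed $\tau\in G$ and $k$ smooth on $X$. For $t\in[0,1]$ define
\[
H(r,t)=\tau e^{tk_r}\Bigl(\psi_r+t\,\frac{b_r}{a_r}\,\bar\psi_r\Bigr).
\]
By \eqref{eq:shear}, the path $H(r,\cdot)$ runs from $\tau\psi_r$ to $\psi'_r$ within one fiber of $\Pi$. Correct its phase by setting
\[
c(r,t)=\int_t^1\Theta\bigl(\partial_{t'}H(r,t')\bigr)\,dt',\qquad K=e^{2\pi\ii c}H,\qquad g_r=e^{2\pi\ii c(r,0)}\tau .
\]
These are smooth, and $\Theta(\partial_tK)=0$ by \eqref{eq:gauge}. Hence $g_r\psi_r=K(r,0)\sim K(r,1)=\psi'_r$.

The form $K^*\Theta=\Theta(\partial_rK)\,dr$ is closed by Theorem~\ref{thm:curvature}, because $\Pi\circ K$ depends only on $r$. So $\Theta(\partial_rK)$ is independent of $t$. Comparing $t=1$ with $t=0$ and using \eqref{eq:gauge} gives the stated identity.
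\end{proof}

\begin{theorem}\label{thm:main}
The quotient $\Pi_\cP\colon\cP\to\cO$ is a smooth principal bundle with structure group $G\cong\Sone\times H^1(M;\ZZ)$. The map $\pi_\cP$ is smooth, with smooth local sections. There is a unique 1-form $\Theta_\cP$ with $\pi_\cP^*\Theta_\cP=\Theta$. It is a connection form, and $d\Theta_\cP=\Pi_\cP^*\MW$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:free}, and by Proposition~\ref{prop:transitive} for constant curves, $G$ acts freely and transitively on each fiber of $\Pi_\cP$. Thus each smooth local section $s\colon U\to\cF_\cO$ of $\Pi$ determines a unique map $g_s\colon\Pi^{-1}U\to G$ with
\[
\psi\sim g_s(\psi)\,s(\Pi\psi).
\]
For a smooth curve $\psi'_r$ in $\Pi^{-1}U$, apply Proposition~\ref{prop:transitive} with $\psi_r=s(\Pi\psi'_r)$. It shows that $g_s$ is smooth and that
\begin{equation}\label{eq:local}
\Theta=\Pi^*s^*\Theta+g_s^*\kappa .
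\end{equation}

The map $(\Pi,g_s)$ induces a $G$-equivariant bijection $\Pi_\cP^{-1}U\to U\times G$. By Lemma~\ref{lem:sections}, such sets $U$ cover $\cO$. For two sections $s$ and $s'$, the transition function is the smooth map $g_s\circ s'$. These bijections therefore make $\cP$ a smooth principal $G$-bundle. In each chart, $\pi_\cP$ is the smooth map $(\Pi,g_s)$, and it has the smooth right inverse $(\gamma,g)\mapsto g\,s(\gamma)$. Consequently $\cP$ carries the quotient topology and the quotient smooth structure, and $\pi_\cP^*$ is injective on forms.

On $U\times G$, the form $s^*\Theta+\kappa$ is a connection form. Its exterior derivative is $s^*\Pi^*\MW=\MW$ by Theorem~\ref{thm:curvature}. By \eqref{eq:local}, its pullback under $\pi_\cP$ is $\Theta$. These local forms therefore agree on overlaps, and they define the required unique form $\Theta_\cP$.
\end{proof}

Equation \eqref{eq:local} also shows that $\ker d\pi_\cP=\ker d\Pi\cap\ker\Theta$, so the tangent spaces of $\cP$ are those described in \cite{CI25}.

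\begin{corollary}\label{cor:circle}
If $H^1(M;\ZZ)=0$, and in particular if $M$ is simply connected, then $(\cP,\Theta_\cP)$ is a prequantum circle bundle over $(\cO,\MW)$.
\end{corollary}

\begin{remark}\label{rem:connected}
Suppose $M$ were disconnected, with a component $M_1$ of volume $v\in(0,1)$ and indicator function $\mathbf 1_{M_1}$. The path $e^{2\pi\ii t(\mathbf 1_{M_1}-v)}\psi$ would give $\psi\sim e^{-2\pi\ii v}\psi$, and the circle action would not be free.
\end{remark}

\subsection{Interpretation as a Swept Volume}

Formula \eqref{eq:turning} also yields the geometric reading of the bundle given in \cite{CI25}. For a path $\psi_t$, consider the moving phase hypersurfaces $\{\arg\psi_t=\theta\}$, where $\theta\in\RR/2\pi\ZZ$. Count a crossing of a point $x$ as positive when the phase at $x$ increases. Then $\Im h(x)/2\pi$ is the signed number of crossings of $x$, averaged over $\theta$. So the integral of $\Theta$ along the path is the average signed volume swept out by these hypersurfaces.

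\begin{corollary}
Let $\{\psi_t\}_{t\in[0,1]}$ be a path in $\cF_\cO$ with $\Theta(\dot\psi_t)=0$, whose zero sets traverse the boundary of a smooth disc $D$ in $\cO$. Then $\psi_1$ can be joined to $\psi_0$ with the zero set fixed. The average volume swept out along any such return path equals $\int_D\MW$ modulo the total volume $1$.
\end{corollary}

\begin{proof}
The path $\pi_\cP(\psi_t)$ is a horizontal lift of $\partial D$. Trivializing $\cP$ over $D$ and applying Stokes' theorem gives $\psi_0\sim\exp\bigl(2\pi\ii\int_D\MW\bigr)\psi_1$, so a return path exists. By \eqref{eq:local}, any return path multiplies $g_s$ by $\exp\bigl(2\pi\ii\int\Theta\bigr)$, where the integral is taken along that path. The two phases must agree.
\end{proof}

\end{document}
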